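\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bP}{\overline{\Phi}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{The exact order of the error in self-normalized Cram\'er type moderate deviations for stationary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_n^\circ$ be the block self-normalized sum of a stationary sequence. Fan, Grama, Liu and Shao bounded the logarithm of $\PP(W_n^\circ\ge x)/(1-\Phi(x))$ in terms of three coefficients, which control the conditional moments, means and variances of the blocks. We find the exact worst-case order of this logarithm under their hypotheses. We prove a smaller upper bound, and show that stationary ergodic sequences attain it for every admissible value of $x$ and of the coefficients. In particular, under conditional third moments the Jing--Shao--Wang bound holds for stationary martingales with constant conditional variance only after a logarithmic correction. For bounded sequences of $\phi$-mixing type, the normal range grows from $o(n^{1/14}/\sqrt{\ln n})$ to $o(n^{1/6})$.
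\end{abstract}

\begin{keyword}
self-normalized sums; stationary processes; Cram\'er moderate deviations; Berry--Esseen bounds
\MSC primary 60F10; 60G10; secondary 60G42
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $(X_i)$ be centered random variables, and put $S_n=\sum_{i=1}^nX_i$ and $V_n^2=\sum_{i=1}^nX_i^2$. Write $\Phi$ for the standard normal distribution function and $\bP=1-\Phi$. Suppose first that the $X_i$ are i.i.d.\ with a finite moment of order $2+\rho$, where $\rho\in(0,1]$. Refining a theorem of Shao \cite{S99}, Jing, Shao and Wang \cite{JSW03} proved that
\begin{equation}\label{jsw}
\bigg|\ln\frac{\PP(S_n/V_n\ge x)}{\bP(x)}\bigg|\le C\,\frac{(1+x)^{2+\rho}}{n^{\rho/2}},\qquad 0\le x=o(\sqrt n).
\end{equation}
For $\rho=1$, this contains both the normal range $x=o(n^{1/6})$ and the Berry--Esseen rate $n^{-1/2}$.

For dependent variables, one normalizes by the squares of block sums. Under geometric $\beta$-mixing or geometric moment contraction, such statistics were studied by Chen, Shao, Wu and Xu \cite{CSWX16} and by Gao, Shao and Shi \cite{GSS22}. The latter reach the range $o(n^{1/10})$ for consecutive blocks. For functions of i.i.d.\ innovations with geometrically decaying dependence, Jirak \cite{J26} recently obtained the error in \eqref{jsw}, with $\rho=1$, for a bias-corrected statistic and $x\le cn^{1/12}$.

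A second line of work assumes only bounds on conditional moments. Fan, Grama, Liu and Shao treated martingales in \cite{FGLS19} and general stationary sequences in \cite{FGLS20}. Fan and Shao \cite{FS23} then relaxed the hypothesis on the conditional variance for martingales. None of these bounds reduces to \eqref{jsw} for i.i.d.\ variables: for $\rho=1$ and fixed $x$ they give $n^{-1/8}$.

In this paper we determine the best possible bound under the hypotheses of \cite{FGLS20}. Theorem \ref{th1} improves the dependence on each of the three coefficients of that paper, and Theorem \ref{th2} shows that only the constants can be improved further. Theorem \ref{th3} extends and sharpens a theorem of \cite{FS23} on stationary martingales.

Section \ref{sec2} contains these results, Section \ref{sec3} the applications, and Section \ref{sec4} the proofs. The letters $c,C$ stand for positive constants that may change from line to line, and $a=O(b)$ means $|a|\le Cb$. We write $\N$ for a standard normal variable independent of everything else, $\varphi_t$ for the density of $\sqrt t\,\N$, and $\varphi=\varphi_1$.

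\section{Main results}\label{sec2}

We use the setting of \cite{FGLS20}. The sequence $(X_i)_{i\in\mathbb Z}$ is centered and adapted to a filtration $(\F_i)_{i\in\mathbb Z}$, and both are obtained from $X_0$ and $\F_0$ by iterating an invertible measure-preserving map. For integers $1\le m\le n$, let $k=\lfloor n/m\rfloor$ and
\[
S_j^\circ=\sum_{i=m(j-1)+1}^{mj}X_i,\qquad
W_n^\circ=\frac{\sum_{j=1}^kS_j^\circ}{\big(\sum_{j=1}^k(S_j^\circ)^2\big)^{1/2}},
\]
with $0/0=0$. Given $\rho\in(0,1]$ and $\sigma>0$, the coefficients of \cite{FGLS20} are
\begin{align*}
\ve_m&=\frac{\big\|\E[|S_m|^{2+\rho}|\F_0]\big\|_\infty^{1/\rho}}{n^{1/2}m^{1/\rho}\sigma^{1+2/\rho}},\qquad
\gamma_m=\frac1{\sigma\sqrt m}\sum_{j\ge1}\frac{\|\E[S_{mj}|\F_0]\|_\infty}{j^{3/2}},\\
\delta_m^2&=\frac{\|\E[S_m|\F_0]\|_\infty^2}{m\sigma^2}+\Big\|\frac{\E[S_m^2|\F_0]}{m\sigma^2}-1\Big\|_\infty .
\end{align*}
Put $\widetilde\ve=\ve^\rho$ if $\rho<1$ and $\widetilde\ve=\ve|\ln\ve|$ if $\rho=1$, and define
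\[
R(x,\ve,\gamma,\delta)=x^{2+\rho}\ve^\rho+x^2(\delta^4+\gamma)+(1+x)(\delta^2+\gamma+\widetilde\ve\,).
\]

\begin{theorem}\label{th1}
Let $\rho\in(0,1]$. There are $c_\rho,C_\rho>0$, depending only on $\rho$, such that
\[
\bigg|\ln\frac{\PP(W_n^\circ\ge x)}{\bP(x)}\bigg|\le C_\rho\,R(x,\ve_m,\gamma_m,\delta_m)
\]
whenever $x\ge0$ and $\max\{(1+x)\ve_m,\gamma_m,\delta_m\}\le c_\rho$. The same bound holds for $-W_n^\circ$. In particular, if $\ve_m,\gamma_m,\delta_m\to0$, then
\begin{equation}\label{equiv}
\PP(W_n^\circ\ge x)=\bP(x)(1+o(1))
\end{equation}
uniformly for $0\le x=o(\min\{\ve_m^{-\rho/(2+\rho)},\delta_m^{-2},\gamma_m^{-1/2}\})$.
\end{theorem}

The next theorem gives the matching lower bound.

\begin{theorem}\label{th2}
Let $\rho\in(0,1]$. There is $c'_\rho>0$ with the following property. Let $x\ge0$ and $\ve,\gamma,\delta>0$ satisfy $\max\{(1+x)\ve,\gamma,\delta\}\le c'_\rho$. Then there are a stationary ergodic sequence, a number $\sigma>0$ and an integer $n$ such that, with $m=1$, we have $\ve_m\le\ve$, $\gamma_m\le\gamma$, $\delta_m\le\delta$ and
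\[
\bigg|\ln\frac{\PP(W_n^\circ\ge x)}{\bP(x)}\bigg|\ge c'_\rho\,R(x,\ve,\gamma,\delta).
\]
\end{theorem}

\begin{remark}\rm
\begin{enumerate}
\item The bound in Theorem 2.1 of \cite{FGLS20} is a constant times
\begin{multline*}
x^{2+\rho}\ve_m^\rho+x^2\Big(\delta_m^2+\gamma_m|\ln\gamma_m|+\frac mn\Big)\\
+(1+x)\Big(\delta_m+\gamma_m|\ln\gamma_m|+\widetilde\ve_m+\widehat\ve_m+\sqrt{\frac mn}\Big),
\end{multline*}
where $\widehat\ve_m=\ve_m^{\rho(2-\rho)/4}/(1+x^{\rho(2+\rho)/4})$. Theorem \ref{th1} removes $\widehat\ve_m$, replaces $\delta_m$ by its square, and removes the factor $|\ln\gamma_m|$.
\item For martingale differences with constant conditional variance and bounded conditional $(2+\rho)$-th moments, Theorem \ref{th1} gives exactly \eqref{jsw} when $\rho<1$. When $\rho=1$ there is an extra term $(1+x)n^{-1/2}\ln n$. The proof of Theorem \ref{th2} shows that it cannot be removed from a bound that is uniform over the stationary sequences in this class. Without stationarity, the need for a logarithm in the martingale Berry--Esseen bound was discovered by Bolthausen \cite{B82}; see also \cite[Appendix B]{SS26}.
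\item The restriction $x\le c_\rho/\ve_m$ is optimal up to the constant. For independent signs and $m=1$, one has $W_n^\circ\le\sqrt n=1/\ve_m$.
\end{enumerate}
\end{remark}

Theorem \ref{th1} implies a Berry--Esseen bound, which is optimal by Theorem \ref{th2} with $x=0$. The bound in \cite{FGLS20} has order $\ve_m^{\rho(2-\rho)/4}+\gamma_m|\ln\gamma_m|+\delta_m+\sqrt{m/n}$.

\begin{corollary}\label{co1}
If $\ve_m\le1/2$, then
\[
\sup_x|\PP(W_n^\circ\le x)-\Phi(x)|\le C_\rho(\widetilde\ve_m+\gamma_m+\delta_m^2).
\]
\end{corollary}

The conditional variances need only be close to a constant on average. Define
\[
\omega_m=\frac1{\sqrt k}\sum_{j=1}^kj^{-3/2}\Big\|\sum_{i=1}^j\E\Big[\frac{(S_i^\circ)^2}{m\sigma^2}-1\,\Big|\,\F_0\Big]\Big\|_\infty .
\]

\begin{theorem}\label{th3}
Assume that $\E[S_m^2|\F_0]\le Km\sigma^2$. There are $c,C>0$, depending only on $\rho$ and $K$, such that
\[
\bigg|\ln\frac{\PP(W_n^\circ\ge x)}{\bP(x)}\bigg|\le C\Big(R(x,\ve_m,\gamma_m,0)+x^4\omega_m^2+x^2\omega_m+(1+x)\omega_m|\ln\omega_m|\Big)
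\]
whenever $x\ge0$ and $\max\{(1+x)\ve_m,(1+x)\omega_m,\gamma_m\}\le c$.
\end{theorem}

\begin{remark}\rm
Fan and Shao \cite[Theorem 3.2]{FS23} use the same coefficient $\omega_m$, for martingale differences with $\E[|S_m|^{2+\rho}|\F_0]\le Cm^{\rho/2}\E[S_m^2|\F_0]$. By Jensen's inequality, Theorem \ref{th3} covers this case. Their bound contains the additional term $(1+x)\widehat\ve_m$, and has $x^3\omega_m$ in place of $x^4\omega_m^2+x^2\omega_m$. Thus their condition $x=o(\omega_m^{-1/3})$ for \eqref{equiv} becomes $x=o(\omega_m^{-1/2})$. They also study conditional variances with exponential tails, which we do not consider.
\end{remark}

\section{Applications}\label{sec3}

\subsection{$\phi$-mixing type sequences}

As in \cite{FGLS20}, let
\[
\eta_{1,n}=\sup_{i\ge n}\|\E[X_i|\F_0]\|_\infty,\qquad
\eta_{2,n}=\sup_{i,j\ge n}\|\E[X_iX_j|\F_0]-\E[X_iX_j]\|_\infty .
\]
For bounded sequences, both are at most a constant times the $\phi$-mixing coefficient $\phi(n)$.

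\begin{proposition}\label{pr1}
Assume that $X_0$ is bounded, that $\eta_{1,n}+\eta_{2,n}=O(n^{-\beta})$ for some $\beta>1$, and that $\sigma^2=\sum_{i\in\mathbb Z}\E[X_0X_i]>0$. Put $b_m=\sum_{i=1}^mi^{1-\beta}$ and
\[
r_n(x)=(1+x)^3\frac{b_m}{\sqrt n}+(1+x)^2\Big(\frac{b_m}m+\sqrt{\frac mn}\Big)+(1+x)\sqrt{\frac mn}\,\ln n .
\]
Then $\PP(W_n^\circ\ge x)=\bP(x)(1+O(r_n(x)))$ for all $x\ge0$ with $r_n(x)\le c$. The constants do not depend on $m,n,x$. In particular, \eqref{equiv} holds uniformly
\begin{description}
\item[{[i]}] for $0\le x=o(n^{1/6})$, if $\beta>2$ and $m=\lfloor n^{1/3}\rfloor$;
\item[{[ii]}] for $0\le x=o(n^{1/6}/(\ln n)^{1/3})$, if $\beta=2$ and $m=\lfloor n^{1/3}\ln n\rfloor$;
\item[{[iii]}] for $0\le x=o(n^{(\beta-1)/(2\beta+2)})$, if $1<\beta<2$ and $m=\lfloor n^{1/(\beta+1)}\rfloor$.
\end{description}
\end{proposition}

Under the same hypotheses, the ranges in \cite[Proposition 3.1]{FGLS20} are $o(n^{1/14}/\sqrt{\ln n})$ for $\beta\ge3/2$ and $o(n^{(\beta-1)/(6\beta-2)})$ for $\beta<3/2$. The range in [i] is the classical one for i.i.d.\ variables.

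\subsection{Contracting Markov chains and expanding maps}

The proofs of Propositions 3.3 and 3.4 in \cite{FGLS20} show that $\eta_{1,n}$ and $\eta_{2,n}$ decay geometrically in two situations. One is that of H\"older functions of the Markov chains satisfying condition (C) of that paper. The other is that of functions of bounded variation of $\mathcal{BV}$-contracting maps. When $\sigma^2>0$, point [i] therefore gives the range $o(n^{1/6})$ in both.

\section{Proofs of Theorems}\label{sec4}

Several of our tools are known. The tilt by $\exp\{y-y^2/2\}$ and the removal of large summands by the Cauchy--Schwarz inequality come from \cite{S99,JSW03}, and the tilt was applied to martingales in \cite{FGLS19}. Our use of Lindeberg's method follows Bolthausen \cite{B82} and Grama and Haeusler \cite{GH00}. We depart from \cite{FGLS19,FGLS20} in two ways. Under the tilted measure we prove a local estimate instead of a Berry--Esseen bound. We also include the drift and the nonlinear part of the denominator in the process that is tilted.

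Throughout, $\lambda=\max\{x,1\}$. The function $\mathfrak m=\varphi/\bP=-(\ln\bP)'$ satisfies
\begin{equation}\label{mills}
0<\mathfrak m'<1,\qquad \lambda/2\le\mathfrak m(x-\lambda/2)\le\mathfrak m(x)\le2\lambda\quad(x\ge0).
\end{equation}

\subsection{Preliminary lemmas}

Let $(\G_j)_{j\ge0}$ be a filtration and $\E_j=\E[\,\cdot\,|\G_j]$. We use the conditional sub-Gaussian norm
\[
[\xi]_p=\sup_{r\ge1}r^{-1/2}\big\|\E_p|\xi|^r\big\|_\infty^{1/r},
\]
which is nondecreasing in $p$. The first lemma is a conditional form of an inequality of Peligrad, Utev and Wu \cite{PUW07}.

\begin{lemma}\label{le1}
Let $(\zeta_j)$ be integrable and adapted, and suppose that $\alpha_l=\|\E_p[\zeta_{p+1}+\dots+\zeta_{p+l}]\|_\infty$ does not depend on $p$. Then
\[
\Big[\sum_{j=p+1}^{p+l}\E_{j-1}\zeta_j\Big]_p\le C\sqrt l\,\sum_{j=1}^lj^{-3/2}\alpha_j .
\]
\end{lemma}

\noindent\emph{Proof.}
By binary expansion we may take $l=2^r$. Cut $(p,p+l]$ into intervals $(a,a+2^i]$, and let $\Sigma_i$ be the sum of the variables $\E_a[\zeta_{a+1}+\dots+\zeta_{a+2^i}]$. We must bound $\Sigma_0$. We have $|\Sigma_r|\le\alpha_{2^r}$, and $\Sigma_i-\Sigma_{i+1}$ is a sum of $2^{r-i-1}$ martingale differences bounded by $2\alpha_{2^i}$. Azuma's inequality gives $[\Sigma_0]_p\le C\sqrt l\sum_{i\le r}2^{-i/2}\alpha_{2^i}$. Averaging the inequalities $\alpha_{2^i}\le\alpha_j+\alpha_{2^i-j}$ yields $\alpha_{2^i}\le2^{1-i}\sum_{j\le2^i}\alpha_j$. Now exchange the two sums. \hfill\qed

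\medskip
For the rest of this subsection, fix $x\ge0$ and $k$, and put $s=\lambda^2/k$. A \emph{window} is an integer interval $(p,q]\subset(0,k]$, and its \emph{length} is $\ell=(q-p)s$. Thus $(0,k]$ has length $\lambda^2$. Constants depend only on $\rho$ and on a number $K$. We are given nonnegative parameters with
\begin{equation}\label{par}
s\le\min\{\eta^2,\kappa\},\qquad\max\{\kappa,\eta^\rho,\omega\}\le\theta\le\theta_0,\qquad\omega\ge\eta\ \text{ if }\rho=1,
\end{equation}
where $\theta_0$ is a sufficiently small constant. Set
\[
\Delta=\lambda^2\kappa+\lambda\theta+\lambda^2\theta^2+\omega|\ln\theta|,\qquad
\theta(\ell)=\theta+\omega\ell^{-1/2}+\eta^\rho\ell^{-\rho/2}.
\]
Note that $\theta(\ell)\le3$ for $\ell\ge\theta^2$.

The next three lemmas concern adapted sequences $(d_j)$ and $(a_j)$ with the following properties.
\begin{description}
\item[(L1)] $|d_j|\le K$, \ $|\E_{j-1}d_j|+\E_{j-1}d_j^2\le Ks$, \ and $\E_{j-1}|d_j|^{2+\rho}\le K\eta^\rho s$.
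\item[(L2)] $|\ln\E_{j-1}e^{d_j}-s/2|\le K\kappa s$.
\item[(L3)] The sums over any window $(p,q]$ of length $\ell\le1$ satisfy
\begin{gather*}
\textstyle\big[\sum a_j\big]_p\le K\min\{\kappa,\theta\sqrt\ell+\omega\},\\
\textstyle\big[\sum\E_{j-1}d_j\big]_p+\big[\sum(\E_{j-1}d_j^2-s)\big]_p\le K(\theta\ell+\omega\sqrt\ell).
\end{gather*}
\end{description}
In each lemma, $L$ is the sum of the $d_j+a_j$ over the window considered.

\begin{lemma}\label{le2}
Let $(p,q]$ have length $\ell\in[\theta^2,1]$. Then
\begin{equation}\label{norm}
|\ln\E_pe^L-\ell/2|\le C\big(\kappa\ell+\min\{\kappa,\theta\sqrt\ell+\omega\}\big).
\end{equation}
If $f\in C^4$ and $|f^{(i)}(u)|\le(1+|u|)^{3/2}$ for $0\le i\le4$, then
\begin{equation}\label{smooth}
\big|\E_p\big[e^{L-\ell/2}f\big((L-\ell)/\sqrt\ell\,\big)\big]-\E f(\N)\big|\le C\theta(\ell).
\end{equation}
\end{lemma}

\noindent\emph{Proof.}
Write $M_j=d_{p+1}+\dots+d_j$ and $L=M_q+A$. Let $w(z)=e^z(1+|z|/\sqrt\ell)^{3/2}$, so that $w(z+z')\le w(z)w(z')$. By (L1), $\E_pM_j^2\le C\ell$ and $\E_pe^{12M_j}\le C$ for $p\le j\le q$. H\"older's inequality gives $\E_pw(M_j)^{6/5}\le C$. Hence, for any $\xi$,
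\begin{equation}\label{hold}
\E_p[|\xi|w(M_j)]\le C(\E_p\xi^6)^{1/6}.
\end{equation}
In particular $|\E_pe^L-\E_pe^{M_q}|\le C[A]_p$. Since $\E_pe^{M_q}=e^{\ell/2+O(\kappa\ell)}$ by (L2), we obtain \eqref{norm}.

Let $F(z)=e^{z-\ell/2}f((z-\ell)/\sqrt\ell)$ and $F_j(z)=\E F(z+\sqrt{(q-j)s}\,\N)$. Then $F_p(0)=\E f(\N)$, and $|F_j^{(i)}|\le C\ell^{-i/2}w$ for $0\le i\le4$. By the mean value theorem, \eqref{hold} and (L3),
\[
\E_p|F(L)-F(M_q)|\le C\ell^{-1/2}\,\E_p[|A|w(|A|)w(M_q)]\le C\theta(\ell).
\]
For $|d|\le K$ we have
\[
|F_j(z+d)-F_j(z)-dF_j'(z)-\tfrac12d^2F_j''(z)|\le Cw(z)|d/\sqrt\ell|^{2+\rho}.
\]
This follows from Taylor's formula if $|d|\le\sqrt\ell$, and by bounding each term otherwise. Also $|F_{j-1}-F_j-\frac s2F_j''|\le C(s/\ell)^2w$, and $s/\ell\le\eta^2/\ell\le\theta(\ell)$. Telescoping the $F_j(M_j)$ therefore gives
\[
\E_pF(M_q)-F_p(0)=\sum_{i=1}^2\frac1{i!}\sum_{j=p+1}^q\E_p\big[b_{i,j}F_j^{(i)}(M_{j-1})\big]+O(\theta(\ell)),
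\]
where $b_{1,j}=\E_{j-1}d_j$ and $b_{2,j}=\E_{j-1}d_j^2-s$.

Fix $i\in\{1,2\}$, and put $B_j=b_{i,p+1}+\dots+b_{i,j}$ and $G_j=F_{j+1}^{(i)}(M_j)$. Summation by parts gives
\[
\sum_{j=p+1}^qb_{i,j}G_{j-1}=B_qG_{q-1}-\sum_{j=p+1}^{q-1}B_j(G_j-G_{j-1}).
\]
Here $B_j$ is $\G_{j-1}$-measurable and $|G_{q-1}|\le C\ell^{-1}w(M_{q-1})$. A first order expansion, with the same two cases as above, and (L1) show that $|\E_{j-1}[G_j-G_{j-1}]|\le Cs\ell^{-2}w(M_{j-1})$. By \eqref{hold} and (L3), the last display has conditional expectation $O(\ell^{-1}\max_j[B_j]_p)=O(\theta(\ell))$. \hfill\qed

\medskip
The following local estimate is the main step.

\begin{lemma}\label{le3}
Let $(p,q]$ have length $T\ge1$, and put $\Gamma=\theta\sqrt T+\omega|\ln\theta|$. For every bounded interval $\I$,
\[
\E_p\big[e^{L-T/2}\ind_{\{L-T\in\I\}}\big]
=e^{O(\kappa T+\Gamma)}\bigg(\PP(\sqrt T\N\in\I)+O\Big(\frac{1+|\I|}{\sqrt T}\,\Gamma e^{C\Gamma}\Big)\bigg).
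\]
\end{lemma}

\noindent\emph{Proof.}
By additivity we may assume $|\I|\le1$. We partition $(p,q]$, starting from the right. The last window has a length $\ell_*\in[\theta^2,2\theta^2]$, which is possible since $s\le\theta^2$. It is preceded by windows of lengths $\ell_*,2\ell_*,4\ell_*,\dots$, until the total length lies in $(1/4,1/2]$. Call all these windows short. Cut the rest into long windows, with lengths in $[1/4,1]$.

Number the windows $1,\dots,r$ from left to right. Let $\ell_i$ be their lengths and $L_i$ their sums, and put $\tau_i=\sum_{l>i}\ell_l$. Then $\tau_0=T$, and $\ell_i\le4\tau_i$ for $i<r$. There are $O(|\ln\theta|)$ short windows and at most $4T$ long ones. By \eqref{par},
\begin{equation}\label{sums}
\sum_{\rm long}\frac{\theta(\ell_i)}{\sqrt{\tau_i}}\le C\theta\sqrt T,\qquad
\sum_{\rm short}\theta(\ell_i)\le C,\qquad
\sum_{\rm short}\theta(\ell_i)\sqrt{\ell_i}\le C\Gamma .
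\end{equation}

We work conditionally on $\G_p$. Let $\Q$ have density $\prod_ie^{L_i}/\E_{p_i}e^{L_i}$, where $p_i$ is the left endpoint of the $i$-th window. By \eqref{norm}, this density equals $e^{L-T/2+O(\kappa T+\Gamma)}$. With $Z_i=\sum_{l\le i}(L_l-\ell_l)$, it remains to prove
\begin{equation}\label{loc}
|\Q(Z_r\in\I)-\PP(\sqrt T\N\in\I)|\le CT^{-1/2}\Gamma e^{C\Gamma}.
\end{equation}
Put $\zeta_i=(L_i-\ell_i)/\sqrt{\ell_i}$. By Lemma \ref{le2}, for $f$ as in \eqref{smooth},
\begin{equation}\label{qs}
\big|\E_\Q[f(\zeta_i)|\G_{p_i}]-\E f(\N)\big|\le C\theta(\ell_i).
\end{equation}
The choice $f(u)=c(1+u^2)^{3/4}$ shows that $\E_\Q[|\zeta_i|^{3/2}|\G_{p_i}]\le C$.

For $0\le i<r$, let $\pi_i=\sup_y\E_\Q\varphi_{\tau_i}(Z_i-y)$, and let $\varpi(u)=(1+|u|)^{-3/2}$. An interval of length $\sqrt{\tau_i}$ contains $Z_i$ with $\Q$-probability at most $C\sqrt{\tau_i}\,\pi_i$. Since $\varpi$ is integrable, it follows that
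\begin{equation}\label{conc}
\sup_y\E_\Q\varpi\big((Z_i-y)/\sqrt{\tau_i}\big)\le C\sqrt{\tau_i}\,\pi_i .
\end{equation}
Call $g$ admissible if $|g|\le1$ and $|g^{(l)}|\le\varpi$ for $1\le l\le4$. For such $g$ and $0<t\le2$, the function $f(u)=g(z+tu)-g(z)$ satisfies
\[
|f^{(l)}(u)|\le Ct\,\varpi(z)(1+|u|)^{3/2},\qquad0\le l\le4 .
\]
For $l=0$, use the mean value theorem if $2|tu|\le1+|z|$, and the bound $|f|\le2$ otherwise. Take $t=\sqrt{\ell_i/\tau_i}$. Then \eqref{qs} and \eqref{conc} give, for $1\le i<r$ and all $y$,
\begin{equation}\label{step}
\bigg|\E_\Q g\Big(\frac{Z_i-y}{\sqrt{\tau_i}}\Big)-\E_\Q g\Big(\frac{Z_{i-1}+\sqrt{\ell_i}\,\N-y}{\sqrt{\tau_i}}\Big)\bigg|\le C\theta(\ell_i)\sqrt{\ell_i}\,\pi_{i-1}.
\end{equation}
With $g=c\varphi$, this yields $\pi_i\le\pi_{i-1}(1+C\theta(\ell_i)\sqrt{\ell_i/\tau_i})$. Hence, by \eqref{sums},
\begin{equation}\label{dens}
\pi_i\le CT^{-1/2}e^{C\Gamma},\qquad0\le i<r .
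\end{equation}

Finally we telescope the numbers $\Q(Z_i+\sqrt{\tau_i}\,\N\in\I)$, $0\le i\le r$. For $i<r$, the $i$-th difference has the form \eqref{step} with $g(u)=\Phi(u)-\Phi(u-|\I|/\sqrt{\tau_i})$. For a long window, $c\sqrt{\tau_i}\,g$ is admissible. For a short window, we apply \eqref{step} to $c\Phi$ twice. By \eqref{sums} and \eqref{dens}, these differences add up to $O(T^{-1/2}\Gamma e^{C\Gamma})$.

For $i=r$, Markov's inequality shows that adding $\sqrt{\ell_*}\,\zeta_r$ or $\sqrt{\ell_*}\,\N$ to $Z_{r-1}$ crosses a given endpoint $y$ of $\I$ with conditional probability at most $C\varpi((Z_{r-1}-y)/\sqrt{\ell_*})$. Since $\tau_{r-1}=\ell_*$, the last difference is $O(\theta\pi_{r-1})$ by \eqref{conc}. This proves \eqref{loc}. \hfill\qed

\begin{lemma}\label{le4}
For the window $(0,k]$ and every $b\ge0$,
\[
\PP(L\ge\lambda x-b)\le\bP(x)e^{C(b+\Delta)},\qquad\PP(L\ge\lambda x)\ge\bP(x)e^{-C\Delta}.
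\]
\end{lemma}

\noindent\emph{Proof.}
Here $T=\lambda^2$ and $\kappa T+\Gamma\le\Delta$. For every $y$,
\[
\PP(L\ge y)=e^{T/2-y}\int_0^\infty e^{-u}\,\E\big[e^{L-T/2}\ind_{\{y\le L\le y+u\}}\big]\,du .
\]
The same identity holds for $\lambda\N$ in place of $L$. So Lemma \ref{le3} gives
\[
\PP(L\ge y)=e^{O(\Delta)}\big(\bP(y/\lambda)+O(\lambda^{-1}e^{T/2-y}\,\Gamma e^{C\Gamma})\big).
\]
By \eqref{mills}, $\lambda^{-1}e^{T/2-\lambda x}\le C\bP(x)$ and $\bP(x-b/\lambda)\le e^{2b}\bP(x)$. This proves the upper bound. Fix a small constant $c_1$, and then $\theta_0$ so small that $\theta|\ln\theta|\le c_1$ and $\theta\le c_1/2$. If $\lambda\theta\le c_1$, then $\Gamma\le2c_1$ and the lower bound follows as well.

Suppose that $\lambda\theta>c_1$, so that $x=\lambda$. Put $T_*=(c_1/\theta)^2\in[4,T)$. Cut $(0,k]$ into $r\le C\lambda^2\theta^2$ windows, with lengths $T_i\in[T_*/4,T_*]$, left endpoints $p_i$ and sums $L_i$. On each of them, Lemma \ref{le3} applies with $\Gamma\le2c_1$. As $c_1$ is small, we get
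\[
\E_{p_i}\big[e^{L_i-T_i/2}\ind_{\{L_i-T_i\in\I\}}\big]\ge c\,e^{-C\kappa T_i}|\I|/\sqrt{T_*}
\]
for all intervals $\I\subset[-\sqrt{T_*},\sqrt{T_*}]$ with $|\I|\ge1$. Require the first $r-1$ partial sums of the $L_i-T_i$ to lie in $[0,\sqrt{T_*}]$, and the last one to lie in $[0,1]$. Successive conditioning gives
\[
\PP(L\ge T)\ge e^{-T/2-1}\,\E\big[e^{L-T/2}\ind_{\{0\le L-T\le1\}}\big]\ge e^{-T/2-1}c^re^{-C\kappa T}/\lambda .
\]
Since $\Delta\ge c_1$, the right side is at least $\bP(x)e^{-C\Delta}$. \hfill\qed

\medskip
We now pass to self-normalized sums.

\begin{lemma}\label{le5}
Assume \eqref{par}. Let $y_j=u_j+a_j$, where $(u_j)$ and $(a_j)$ are adapted, $\E_{j-1}u_j=0$ and $|a_j|\le1$. Put $z_j=\max\{|u_j|,|y_j|\}$ and $I_j=\ind_{\{z_j\le1\}}$. Suppose that:
\begin{description}
\item[(M1)] $\E_{j-1}z_j^2\le Ks$ and $\E_{j-1}z_j^{2+\rho}\le\eta^\rho s$;
\item[(M2)] $|\E_{j-1}[u_j^2-y_j^2]|+|\E_{j-1}[u_j^3I_j]|+|\E_{j-1}[u_jy_j^2I_j]|+\E_{j-1}\min\{z_j^2,z_j^4\}\le\kappa s$;
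\item[(M3)] $[\sum a_j]_p\le\min\{\kappa,\theta\sqrt\ell+\omega\}$ on every window $(p,q]$ of length $\ell\le1$;
\item[(M4)] $\E_{j-1}y_j^2-s=v_j+v_j'$ with $v_j,v_j'$ adapted, $|v_j|\le\theta s$, and $[\sum v_j']_p\le\omega\sqrt\ell$ on every window $(p,q]$ of any length $\ell$.
\end{description}
Then $W=\sum_{j\le k}y_j/(\sum_{j\le k}y_j^2)^{1/2}$ satisfies $|\ln(\PP(W\ge x)/\bP(x))|\le C\Delta$.
\end{lemma}

\noindent\emph{Proof.}
If $x<1$ we replace $\kappa$ by $\theta$, which at most doubles $\Delta$. Put
\[
\sigma_j^2=\E_{j-1}[y_j^2I_j],\qquad\nu_j=y_j^2I_j-\sigma_j^2,\qquad N_j=\lambda^{-2}(\nu_1+\dots+\nu_j).
\]
Let $H(t)=t^2$ for $|t|\le1$ and $H(t)=2|t|-1$ otherwise. Define
\begin{align*}
d_j^-&=u_jI_j-\tfrac12(\sigma_j^2-s)-\tfrac x{2\lambda}\nu_j,\qquad
a_j^*=a_j+\tfrac12\big(1-\tfrac x\lambda\big)(\sigma_j^2-s),\\
d_j^+&=d_j^-+3(1-I_j)+\lambda^2\big(H(N_j)-H(N_{j-1})\big).
\end{align*}
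With $J=\sum(1-I_j)$, the sums $L^\pm=\sum(d_j^\pm+a_j^*)$ over $(0,k]$ are
\[
L^-=\sum(u_jI_j+a_j)-\frac x{2\lambda}\sum(y_j^2I_j-s),\qquad L^+=L^-+3J+\lambda^2H(N_k).
\]

\emph{Step 1: both pairs $(d_j^\pm,a_j^*)$ satisfy (L1)--(L3), with a larger $K$.}
For either sign we can write
\[
d_j=u_jI_j+\xi_j,\qquad\xi_j=-\tfrac12(\sigma_j^2-s)+h_j\nu_j+r_j,
\]
where $h_j$ is $\G_{j-1}$-measurable, $|h_j|\le3$ and $0\le r_j\le3(1-I_j)+\nu_j^2$. In particular $|d_j|\le C(\min\{z_j,1\}+s)$.

By (M2), the conditional means of $z_j^2(1-I_j)$, $z_j^4I_j$, $\nu_j^2$ and $r_j$ are $O(\kappa s)$. Also $s^2\le\kappa s$. Using $\E_{j-1}u_j=0$ and the third term of (M2), we see that the conditional means of $u_jI_j$, $\xi_j^2$ and $u_jI_j\xi_j$ are $O(\kappa s)$ too. Hence
\begin{equation}\label{mom}
\E_{j-1}d_j=-\tfrac12(\sigma_j^2-s)+O(\kappa s),\qquad\E_{j-1}d_j^2=\sigma_j^2+O(\kappa s).
\end{equation}
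Together with (M1), this gives (L1). Next, $|d_j^3-u_j^3I_j|+d_j^4\le C(u_j^4I_j+\xi_j^2)$, so $\E_{j-1}d_j^3$ and $\E_{j-1}d_j^4$ are $O(\kappa s)$. In the expansion of $\E_{j-1}e^{d_j}$ the terms $\sigma_j^2$ cancel, and $\E_{j-1}e^{d_j}=1+s/2+O(\kappa s)$. This is (L2). Finally, $\sigma_j^2-s=v_j'+O(\theta s)$, and $a_j^*\ne a_j$ only when $x<1$, in which case $\kappa=\theta$. So (L3) follows from \eqref{mom}, (M3) and (M4).

\emph{Step 2: the lower bound.}
Let $\widetilde\PP$ have density $\prod_jI_j/\E_{j-1}I_j\le e^{C\kappa\lambda^2}$. Passing to $\widetilde\PP$ changes the one-step conditional mean of a bounded variable by $O(\kappa s)$. On a window of length at most one, the conditional density is at most $2$. So $(d_j^-,a_j^*)$ satisfies (L1)--(L3) under $\widetilde\PP$ as well.

Under $\widetilde\PP$ all $I_j$ equal $1$. Thus $L^-\ge\lambda x$ implies
\[
\sum y_j\ge\frac x{2\lambda}\Big(\lambda^2+\sum y_j^2\Big)\ge x\Big(\sum y_j^2\Big)^{1/2},
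\]
and hence $W\ge x$. By Lemma \ref{le4},
\[
\PP(W\ge x)\ge e^{-C\kappa\lambda^2}\,\widetilde\PP(L^-\ge\lambda x)\ge\bP(x)e^{-C\Delta}.
\]

\emph{Step 3: the upper bound.}
Put $B=\lambda^{-2}\sum(\sigma_j^2-s)$ and
\[
G=\big\{J<\lambda^2,\ |N_k|\le1,\ |B|\le5\theta(1+\lambda^{-1}|\ln\theta|^{1/2})\big\}.
\]
Let $t=|\ln\theta|$. Since $|\nu_j|\le1$, each of $\E_{j-1}e^{t(1-I_j)}$ and $\E_{j-1}e^{\pm t\nu_j}$ is at most $1+e^t\kappa s\le e^s$. Hence
\[
\PP(J\ge\lambda^2)+\PP(|N_k|>1)\le3(e\theta)^{\lambda^2}\le C\theta e^{-\lambda^2}.
\]
Also $|B|\le2\theta+\lambda^{-2}|\sum v_j'|$, and (M4) gives $\PP(|\sum v_j'|>e\omega\lambda\sqrt r)\le e^{-r}$ for $r=\lambda^2+|\ln\theta|$. Therefore $\PP(G^c)\le C\theta e^{-\lambda^2}\le C\theta\bP(x)$.

Now suppose that $G$ occurs and $W\ge x$. Put $V^2=\lambda^{-2}\sum y_j^2I_j$ and $U^2=\lambda^{-2}\sum y_j^2(1-I_j)$. Then $V^2=1+N_k+B\le4$. Moreover $J\le x^2$, with $J=0$ if $x<1$. Two applications of the Cauchy--Schwarz inequality give
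\[
\sum y_jI_j\ge\lambda x\sqrt{V^2+U^2}-\lambda\sqrt J\,U\ge\lambda\sqrt{x^2-J}\;V\ge\lambda xV-2J .
\]
We also have $\sum y_jI_j\le\sum(u_jI_j+a_j)+J$ and
\[
V=1+\tfrac12(V^2-1)-\tfrac12(V-1)^2\ge1+\tfrac12(V^2-1)-N_k^2-B^2 .
\]
Since $H(N_k)=N_k^2$ on $G$, these inequalities yield
\[
L^+\ge\lambda x-\lambda^2B^2\ge\lambda x-C\Delta .
\]
By Lemma \ref{le4}, $\PP(W\ge x)\le\bP(x)(e^{C\Delta}+C\theta)$, which completes the proof. \hfill\qed

\subsection{Proofs of Theorems \ref{th1} and \ref{th3}}

We apply Lemma \ref{le5} with
\[
\G_j=\F_{mj},\qquad y_j=\frac{\sqrt s\,S_j^\circ}{\sigma\sqrt m},\qquad a_j=\E_{j-1}y_j .
\]
Let $\eta=C_1\lambda\ve_m$ and $\kappa=C_1(\gamma_m+\eta^\rho)$, with $C_1$ large. We have $|\E S_m^2/(m\sigma^2)-1|\le\min\{\delta_m^2,\omega_m\}\le1/2$ and $k\le n/m\le2k$. So $\ve_m\ge c/\sqrt k$ by Jensen's inequality, and $s\le\eta^2\le\kappa$.

Condition (M1) follows from the definition of $\ve_m$ and the bound on $\E[S_m^2|\F_0]$. Since $|a_j|\le\gamma_m\sqrt s$, the left side of (M2) is at most $a_j^2+3\eta^\rho s\le\kappa s$. Lemma \ref{le1} gives $[\sum a_j]_p\le C\gamma_m\sqrt\ell$, which implies (M3) for any $\theta\ge\kappa$.

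For Theorem \ref{th1}, take $v_j'=0$, $\theta=\kappa+\delta_m^2$ and $\omega=\eta\ind_{\{\rho=1\}}$. Then \eqref{par} and (M4) hold if $c_\rho$ is small. Since $\ve_m\le\theta<1$,
\[
\Delta\le C\big(\lambda^{2+\rho}\ve_m^\rho+\lambda^2\gamma_m+\lambda\delta_m^2+\lambda^2\delta_m^4+\lambda\widetilde\ve_m\big)\le CR(x,\ve_m,\gamma_m,\delta_m).
\]
The sequence $(-X_i)$ has the same coefficients, which gives the claim for $-W_n^\circ$.

For Theorem \ref{th3}, take $v_j=0$. Lemma \ref{le1}, applied to $y_j^2-s$, gives $[\sum v_j']_p\le C\lambda\omega_m\sqrt\ell$. So \eqref{par} and (M4) hold with $\omega=C_1\lambda\omega_m+\eta\ind_{\{\rho=1\}}$ and $\theta=\kappa+\omega$. Then
\[
\Delta\le C\big(R(x,\ve_m,\gamma_m,0)+\lambda^2\omega_m+\lambda^4\omega_m^2+\lambda\omega_m|\ln\omega_m|\big),
\]
as required. \hfill\qed

\subsection{Proof of Corollary \ref{co1}}

We may assume that $r=\widetilde\ve_m+\gamma_m+\delta_m^2$ is small. For $0\le x\le r^{-1/3}$, Theorem \ref{th1} gives
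\[
|\PP(\pm W_n^\circ\ge x)-\bP(x)|\le C(1+x)^3r\,\bP(x)\le Cr .
\]
For larger $x$, both tails are $O(r)$ by monotonicity. \hfill\qed

\subsection{Proof of Theorem \ref{th2}}

Up to constants, $R$ is the largest of
\[
\lambda^{2+\rho}\ve^\rho,\qquad\lambda^2\gamma,\qquad\lambda\delta^2+\lambda^2\delta^4,\qquad\lambda\ve|\ln\ve|\,\ind_{\{\rho=1\}} .
\]
It is therefore enough to attain each of these separately. Below, $(Z_i)_{i\in\mathbb Z}$ are i.i.d.\ standard normal variables and $(B_t)_{t\in\mathbb R}$ is a two-sided Brownian motion. In Steps 1--4 we let $n\to\infty$ with $x,\ve,\gamma,\delta$ fixed, and any sufficiently large $n$ gives the example. Except in Step 1, $\sigma=1$.

\medskip\noindent\emph{Step 1: the term $\lambda^{2+\rho}\ve^\rho$.}
Let $h=4/\lambda$ and $\nu=\ve^\rho h^{-2-\rho}/2$. Put $X_i=Z_i-h\sqrt n\,(\xi_i-\nu/n)$, where the $\xi_i$ are i.i.d.\ Bernoulli variables with mean $\nu/n$, independent of $(Z_i)$. With $\sigma^2=\E X_1^2\ge1$, we have $\gamma_1=\delta_1=0$ and $\limsup\ve_1^\rho\le\ve^\rho/2$.

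With probability tending to $e^{-\nu}$, all of $\xi_1,\dots,\xi_n$ vanish. Given this event, $W_n^\circ$ converges in law to $\N+h\nu$. As $h\nu\le\lambda/2$, \eqref{mills} gives
\[
\liminf\PP(W_n^\circ\ge x)\ge e^{-\nu}\,\bP(x-h\nu)\ge e^{\nu}\,\bP(x).
\]
Finally, $\nu\ge c\lambda^{2+\rho}\ve^\rho$.

\medskip\noindent\emph{Step 2: the term $\lambda^2\gamma$.}
Let $t=\gamma/8$, $l=\lfloor n/\lambda^2\rfloor$ and $g(z)=\cos(z-1)-e^{-1/2}\cos1$, so that $\E g(\N)=0$. With the filtration of $(Z_i)$, put
\[
X_i=Z_i+t\,l^{-1/2}g\big(l^{-1/2}(Z_{i-1}+\dots+Z_{i-l})\big).
\]
Then $|\E[S_j|\F_0]|\le2t\,l^{-1/2}\min\{j,l\}$, so $\gamma_1\le\gamma$. Also $\ve_1,\delta_1\to0$. The statistic $W_n^\circ$ converges in law to $B_1+tA$, where
\[
A=\lambda\int_0^1g\big(\lambda(B_u-B_{u-\lambda^{-2}})\big)\,du .
\]
For $u\le1$ write $B_u=B_u^\circ+\max\{u,0\}B_1$, with $B^\circ$ independent of $B_1$. Then $A=A(B_1)$, where the random function $A(\cdot)$ depends only on $B^\circ$, is $1$-Lipschitz, and is bounded by $2\lambda$.

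Put $D=tA(x)-4\lambda t^2$, so that $|D|\le4\lambda t$. The inequality $B_1>x-D$ implies $B_1+tA(B_1)>x$. By Jensen's inequality and \eqref{mills},
\[
\liminf\ln\frac{\PP(W_n^\circ\ge x)}{\bP(x)}\ge\E\ln\frac{\bP(x-D)}{\bP(x)}\ge t\,\mathfrak m(x)\,\E A(x)-C\lambda^2t^2 .
\]
In $A(x)$, the argument of $g$ is normal with mean $x\lambda v\in[0,1]$ and variance $1-\lambda^2v^2$, where $v=\min\{u,\lambda^{-2}\}$. The mean of the integrand is therefore
\[
e^{-1/2}\big(e^{\lambda^2v^2/2}\cos(1-x\lambda v)-\cos1\big)\ge c(x\lambda v+\lambda^2v^2).
\]
This is at least $c/4$ for $u\ge1/2$. So $\E A(x)\ge c\lambda$, and the lower limit is at least $c\lambda^2\gamma$.

\medskip\noindent\emph{Step 3: the term $\min\{\lambda\delta^2,1\}$.}
Let $t=\min\{\delta^2,1/\lambda\}$ and let $n$ be even. Cut $\mathbb Z$ into cells of $n$ consecutive integers, alternately called quiet and active. The phase of this pattern is uniform modulo $2n$, independent of $(Z_i)$, and included in every $\F_i$. Put $X_i=\sqrt{1+t}\,Z_i$ on an active cell if the sum of the $n/2$ variables $Z_j$ preceding the cell exceeds $x\sqrt n/2$. Otherwise put $X_i=Z_i$. This sequence is a factor of the product of an i.i.d.\ shift and a cyclic rotation, so it is stationary and ergodic. We have $\gamma_1=0$, $\delta_1^2\le t$ and $\ve_1\to0$.

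Condition on the phase. If $[1,n]$ starts in an active cell, all conditional variances on $[1,n]$ are $\F_0$-measurable, and the limit law of $W_n^\circ$ is standard normal. Otherwise let $u$ be the quiet fraction of $[1,n]$, which is asymptotically uniform on $(0,1)$. Put
\[
z_t(b)=\frac{x\sqrt{1+t(1-u)}-b}{\sqrt{(1+t)(1-u)}},\qquad
\pi(b)=\PP(B_u-B_{u-1/2}>x/2\mid B_u=b).
\]
The conditional probability of $\{W_n^\circ\ge x\}$ tends to
\[
p(u)=\E\big[\pi(B_u)\bP(z_t(B_u))+(1-\pi(B_u))\bP(z_0(B_u))\big].
\]
The function $\pi$ is nondecreasing. The function $z_t-z_0$ is affine and increasing, and vanishes at
\[
b_*=xu\,\frac{\sqrt{1+t}+1}{\sqrt{1+t}+\sqrt{1+t(1-u)}}\in[xu-1,xu].
\]
Since $\E\bP(z_t(B_u))=\E\bP(z_0(B_u))=\bP(x)$, we obtain
\[
\bP(x)-p(u)=\E\big[(\pi(B_u)-\pi(b_*))\big(\bP(z_0(B_u))-\bP(z_t(B_u))\big)\big],
\]
and the integrand is nonnegative.

Let $u\in[2/3,3/4]$ and $b-xu\in[1,2]$. Then $\pi(b)\ge1/2+c$ and $\pi(b_*)\le1/2$. Moreover $ct\le z_t(b)-z_0(b)\le Ct$, $|z_0(b)|\le C\lambda$, and $\varphi_u(b)\varphi(z_0(b))\ge c\varphi(x)$. Thus $\bP(x)-p(u)\ge ct\varphi(x)$ for these $u$. Averaging over the phase gives $\lim\PP(W_n^\circ\ge x)\le\bP(x)(1-c\lambda t)$.

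\medskip\noindent\emph{Step 4: the term $\lambda^2\delta^4$.}
By Step 3, we may assume that $\lambda\delta^2$ exceeds a large constant. Then $x=\lambda$. Let $t=\delta^2$ and $a=x/\sqrt5$. We now use cells of $n/5$ integers, again with a uniform phase. Let $G_r$ be the sum of the $Z_i$ over cell $r$, normalized to have variance one. Call the cell low if $G_r\le a/2$, and let $r'$ be the last low cell before $r$. On cell $r$ put $X_i=\varsigma_rZ_i$, where $\varsigma_r>0$ and
\[
\varsigma_r^2=1\ \text{ if }r\le r'+2,\qquad\varsigma_r^2=1+t\,{\rm sign}(G_{r'+2}-a)\ \text{ otherwise}.
\]
As before, the sequence is stationary and ergodic, $\gamma_1=0$, $\delta_1^2\le t$ and $\ve_1\to0$.

Condition on the phase, and number the cells so that cell $0$ contains the integer $0$. Then $[1,n]$ consists of cells $1,\dots,4$ and parts of cells $0$ and $5$. For each of the $3^6$ deterministic patterns $\varsigma=(\varsigma_0,\dots,\varsigma_5)$, let $V_\varsigma^2$ be the average of the corresponding variances over $[1,n]$. Let $W_\varsigma$ be the corresponding weighted sum of $Z_1,\dots,Z_n$, divided by $\sqrt n\,V_\varsigma$. Each $W_\varsigma$ is standard normal. For the pattern that occurs, $W_n^\circ-W_\varsigma\to0$ in probability.

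Fix $\varsigma$. The variable $G_{-1}$ is independent of $W_\varsigma$. For $1\le r\le4$, the variable $G_r-\varsigma_rW_\varsigma/(\sqrt5V_\varsigma)$ is centered normal, has variance at most one, and is independent of $W_\varsigma$. Also $\PP(W_\varsigma>x+v\mid W_\varsigma\ge x)\le e^{-v^2/2}$ for $v\ge0$. Hence, given $W_\varsigma\ge x$, with probability at least $1-Ce^{-cx^2t^2}$ we have
\begin{equation}\label{typ}
|G_{-1}|\le at/10,\qquad|G_r-a\varsigma_r/V_\varsigma|\le at/10\quad(1\le r\le4).
\end{equation}

We claim that the pattern $\varsigma$ cannot occur under \eqref{typ}. Indeed, cell $-1$ is then low and cells $1,\dots,4$ are not. If $\varsigma$ occurred, there would be $r_*\in\{1,2\}$ with $\varsigma_r=1$ for $0\le r\le r_*$ and $\varsigma_r^2=1+t\,{\rm sign}(G_{r_*}-a)$ for $r_*<r\le5$. If $G_{r_*}>a$, then $V_\varsigma^2\ge1+2t/5$, and \eqref{typ} gives $G_{r_*}<a$. If $G_{r_*}<a$, then $V_\varsigma^2\le1-2t/5$, and \eqref{typ} gives $G_{r_*}>a$. This proves the claim. Summing over the patterns,
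\[
\limsup\PP(W_n^\circ\ge x)\le Ce^{-cx^2t^2}\,\bP(x),
\]
which suffices because $xt$ is large.

\medskip\noindent\emph{Step 5: the term $\lambda\ve|\ln\ve|$, for $\rho=1$.}
Let $n=\lceil9/\ve^2\rceil$. By Step 1 we may assume that $\lambda^2\le c_2\ln n$, with $c_2$ a small constant. In particular $n$ is large. As in \cite{B82}, we let the conditional skewness depend on the past. The new difficulty is that a stationary rule cannot depend on the position of the index in $[1,n]$.

We first choose $\chi\in C_c^\infty((1,2)\times\mathbb R)$ with $|\chi|\le1$ and
\[
\Lambda:=\int_1^2\!\!\int_0^\infty\E\big[\chi(u,B_1)\varphi_v''(u-B_v)\big]\,dv\,du>0 .
\]
To see that this is possible, note that Gaussian integration by parts gives $\E[-B_1\varphi_v''(u-B_v)]=\min\{v,1\}\,\partial_v\varphi_{2v}'(u)$. The integral of this over $v$ is $-\int_0^1\varphi_{2v}'(u)\,dv>0$. All integrals converge absolutely, so we can take for $\chi$ a small multiple of a smooth cutoff of $(u,b)\mapsto-b$.

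Fix a smooth function $\psi\ge0$, $\psi\not\equiv0$, supported in $[-1,1]$ and with $|\psi'''|\le\varphi/2$. For $|\vartheta|\le1$, the density $\varphi-\vartheta\psi'''$ has mean $0$ and variance $1$, and lies between $\varphi/2$ and $3\varphi/2$. Let $\alpha=1/100$, and let $\mathcal H$ be the set of powers of two in $[n^{-2\alpha},n^{-\alpha}]$. Put $y=x(1+C_2\sqrt{(\ln n)/n})$, with $C_2$ a large absolute constant. Given the past, let $X_j$ have density $\varphi-\vartheta_j\psi'''$, where
\[
\vartheta_j=\sum_{h\in\mathcal H}\chi\Big(\frac{P_j(1)-y}h,\frac{P_j(h^2)}h\Big),\qquad
P_j(t)=\frac1{\sqrt n}\sum_{i=1}^{\lfloor nt\rfloor}X_{j-n-1+i}.
\]
At most one summand is nonzero, so $|\vartheta_j|\le1$. This defines a Markov chain of order $n$ whose $n$-step kernel dominates $2^{-n}\varphi^{\otimes n}$. By Doeblin's theorem it has a stationary ergodic version. For this version, $\gamma_1=\delta_1=0$ and $\ve_1\le3/\sqrt n\le\ve$.

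Let $t_j=1-j/n$, $f_j(u)=\PP(u+\sqrt{t_j}\,\N\ge0)$ and
\[
U_j=S_{j-1}/\sqrt n-y=P_j(1)-y-P_j(t_j+1/n).
\]
Telescoping gives the exact identity
\begin{equation}\label{tel}
\PP(S_n\ge y\sqrt n)-\bP(y)=-\sum_{j=1}^n\E\Big[\vartheta_j\int f_j(U_j+z/\sqrt n)\psi'''(z)\,dz\Big].
\end{equation}

Suppose first that $t_j<n^{-5\alpha}$. If $\vartheta_j\ne0$, then $P_j(1)-y\ge n^{-2\alpha}$. The $X_i$ are conditionally sub-Gaussian, so $|P_j(t_j+1/n)|\le n^{-2\alpha}/2$ outside an event of probability $O(e^{-cn^\alpha})$. When both inequalities hold, $f_j(U_j+z/\sqrt n)=1+O(e^{-cn^\alpha})$ for $|z|\le1$. As $\int\psi'''=0$, the $j$-th term of \eqref{tel} is $O(e^{-cn^\alpha})$.

Suppose next that $t_j\ge n^{-5\alpha}$. After three integrations by parts, the $j$-th term, with its sign, becomes
\[
n^{-3/2}\Big(\E[\vartheta_j\varphi_{t_j}''(U_j)]\int\psi+O(n^{-1/2+10\alpha})\Big).
\]
As a function of $X_{j-n},\dots,X_{j-1}$, the product $\vartheta_j\varphi_{t_j}''(U_j)$ has third partial derivatives $O(n^{-3/2+15\alpha})$. Replace these variables by independent standard normal ones, starting with the last. The first two conditional moments agree, so the expectation changes by $O(n^{-1/2+15\alpha})=O(n^{-1/3})$.

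We then replace the Gaussian walk by $B$, and the average over $j$ by an integral. This costs a further $O(n^{-1/2+10\alpha})$. The part of the integral with $t<n^{-5\alpha}$ is negligible, by the argument used for small $t_j$. We conclude that
\begin{equation}\label{scales}
\PP(S_n\ge y\sqrt n)-\bP(y)=\frac1{\sqrt n}\Big(\sum_{h\in\mathcal H}\Lambda_h\int\psi+O(n^{-1/3})\Big),
\end{equation}
where
\[
\Lambda_h=\E\Big[\chi\Big(\frac{B_1-y}h,\frac{B_{h^2}}h\Big)\int_0^1\varphi_t''(B_1-y-B_t)\,dt\Big].
\]
Condition on $B_1=y+hu$ and substitute $t=h^2v$. This gives
\[
\Lambda_h=\int_1^2\varphi(y+hu)\int_0^{h^{-2}}\E\big[\chi(u,\widetilde B_1)\varphi_v''(u-\widetilde B_v)\big]\,dv\,du,
\]
where $\widetilde B$ is Gaussian with mean $vh(y+hu)$ and covariance $\min\{v,v'\}-h^2vv'$. Since $h(1+y)\to0$ uniformly, the finite-dimensional laws of $\widetilde B$ converge to those of $B$. The inner expectation is bounded by $C\min\{1,v^{-3/2}\}$; for small $v$ this uses $u\ge1$. By dominated convergence, $\Lambda_h/\varphi(y)\to\Lambda$ as $n\to\infty$, uniformly in $h$ and $x$.

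Now $|\mathcal H|\ge c\ln n$ and $\varphi(y)\ge\varphi(x)/2\ge cn^{-1/4}$. So the right side of \eqref{scales} is at least $c\varphi(x)n^{-1/2}\ln n$. Bernstein's inequality for the martingale $\sum(X_i^2-1)$ gives $\PP(V_n>\sqrt n+C_2\sqrt{\ln n})\le1/n$. Therefore
\[
\PP(W_n^\circ\ge x)\ge\PP(S_n\ge y\sqrt n)-\frac1n\ge\bP(x)+\frac{\varphi(x)}{\sqrt n}\big(c\ln n-C_2x\sqrt{\ln n}\big)-\frac1n .
\]
For $c_2$ small, this is at least $\bP(x)(1+c\lambda\ve|\ln\ve|)$. The proof of Theorem \ref{th2} is complete. \hfill\qed

\subsection{Proof of Proposition \ref{pr1}}

In this proof $\E_i=\E[\,\cdot\,|\F_i]$. We use Gordin's decomposition \cite{G69}. The variables $g_i=\sum_{l\ge1}\E_iX_{i+l}$ are bounded, and the $D_i=X_i+g_i-g_{i-1}$ are bounded martingale differences. Their partial sums are $M_l=S_l+g_l-g_0$.

For $1\le i\le j$ we have
\[
|\E_0[X_iX_j]-\E[X_iX_j]|\le C\min\{i^{-\beta},(1+j-i)^{-\beta}\}.
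\]
Also $|\E S_l^2-l\sigma^2|\le C\sum_{r\ge1}\min\{r,l\}r^{-\beta}$. Hence $\E_0S_l^2=l\sigma^2+O(b_l)$. Next, $\E_0[S_lg_0]=O(1)$ and $\E_0[S_lg_l]=\sum_{i=1}^l\E_0[X_i\E_ig_l]=O(b_l)$. So $\E_0M_l^2=l\sigma^2+O(b_l)$ as well. By the martingale property,
\[
\E_0M_m^3=\sum_{i=1}^m\E_0\Big[D_i^3+3D_i\big(\E_i(M_m-M_i)^2-(m-i)\sigma^2\big)\Big]=O(mb_m).
\]
Since $S_m-M_m$ is bounded, $\E_0[M_mS_m^2]=O(mb_m)$ too. Azuma's inequality gives $\E_0[M_m^4+S_m^4]=O(m^2)$.

Apply Lemma \ref{le5} with $\G_j=\F_{mj}$ and
\[
y_j=\frac{\sqrt s\,S_j^\circ}{\sigma\sqrt m},\qquad u_j=\frac{\sqrt s\,(M_{mj}-M_{m(j-1)})}{\sigma\sqrt m}.
\]
Sums of the $a_j=y_j-u_j$ over windows telescope, so they are $O(\sqrt{s/m})$. The conditional mean of $z_j^4$ is $O(s^2)$, and this also bounds the effect of the truncation in (M2). Thus (M1)--(M4) hold with $v_j'=0$ and
\[
\eta=\omega=C\sqrt s,\qquad\kappa=C\Big(s+\frac{b_m}m+b_m\sqrt{\frac sm}\Big),\qquad\theta=\kappa+\eta .
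\]
If $r_n(x)\le c$, then \eqref{par} holds and $\Delta\le Cr_n(x)$. This proves the expansion. Points [i]--[iii] follow because $b_m$ has order $1$, $\ln m$ and $m^{2-\beta}$, respectively. \hfill\qed

\end{document}
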